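\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Hol}{\mathrm{Hol}(C_5)}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\subjclass[2020]{Primary 14J28; Secondary 14J10, 14J50.}
\keywords{K3 surfaces, symplectic automorphisms, N\'eron--Severi groups, spinor norm.}
\title[Polarized K3 surfaces with a symplectic group]{Families of polarized K3 surfaces with a finite symplectic group and their quotients}
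\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garbagnati and Sarti classified the N\'eron--Severi groups of general projective K3 surfaces with a symplectic action of $(\Z/2\Z)^4$, and those of their quotients. We classify, in every degree, all positive dimensional families of polarized K3 surfaces with an arbitrary finite symplectic group. A family is determined by the exceptional lattice of the quotient, together with the degree and the isotropy characters of the first linearizable power of the polarization. We determine which data occur, and deduce the N\'eron--Severi groups. For every group whose families are points, these data do not suffice.
\end{abstract}
\maketitle

\section{Introduction}
A finite group $G$ of symplectic automorphisms of a complex K3 surface $X$ produces a second K3 surface, the minimal resolution $Y$ of $X/G$. The possible groups and quotient singularities are known by Nikulin, Mukai and Xiao \cite{N1,Mu,X}. With five exceptions, each group acts in only one way up to deformation \cite{Ha}. These deformations need not preserve a polarization. Once an invariant polarization $L$ is chosen, the triples $(X,G,L)$ fall into infinitely many families of dimension $19-c$, where $c$ is the number of exceptional curves on $Y$. Our purpose is to list these families.

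For $G=(\Z/2\Z)^4$, Garbagnati and Sarti describe the families through the lattices $NS(X)$ and $NS(Y)$ \cite[Theorems 7.1 and 8.3]{GS4}. The families of $X$ and $Y$ are also known for $\Z/2\Z$ \cite{vGS,GS2}, for $\Z/3\Z$ \cite{GP}, and for $\Z/4\Z$ and $(\Z/2\Z)^2$ \cite{P1,P2}. The lattices $NS(X)$ for further abelian groups are studied in \cite{GS1,GS3}. Catanese \cite{Cat} classifies nodal polarized K3 surfaces by their extended codes, which covers the quotients by $(\Z/2\Z)^k$.

We treat all the groups together. Let $M$ be the primitive lattice spanned by the exceptional curves, and let $L^k$ be the first power of $L$ which admits a $G$-linearization. The stabilizers act on the fibers of $L^k$ by characters, and these define an element $\alpha\in M^\vee/M$. Put $n=k^2L^2/|G|$. Theorem \ref{main} says that \emph{for $c\le18$, two triples are deformation equivalent if and only if they have the same $(M,\alpha,n)$}, and it gives the congruences which decide whether $(M,\alpha,n)$ occurs. This covers $50$ of the $81$ cases in Xiao's list, including all abelian groups, in all degrees. No allowance for complex conjugation is needed. In the other $31$ cases $c=19$, the triples are rigid, and the statement is false.

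Section \ref{gen} contains the theorem and the proof of its existence part. Section \ref{sym} constructs isometries of $M$. In Section \ref{spin} we reduce connectedness to spinor norms. This is the method of Miranda and Morrison \cite{MM}, applied to K3 surfaces with the help of computers in \cite{AD,Sh,BH}. We need it for infinitely many polarizations at once, and in Sections \ref{loc} and \ref{conn} we show by hand that its obstruction always vanishes. In Section \ref{ex} we deduce the N\'eron--Severi groups and match the two lists of \cite{GS4}.

\section{Generalities on symplectic quotients}\label{gen}
\subsection{The lattices}
Root lattices are negative definite. We write $Q(x)=x^2/2$, denote by $\sigma_x$ the reflection in $x$, and put $N_p=N\otimes\Z_p$ for a lattice $N$.

A \emph{triple} $(X,G,L)$ consists of a K3 surface, a finite group $G\ne1$ of symplectic automorphisms, and a primitive ample $G$-invariant class. Isomorphisms are not required to preserve a labelling of $G$. A \emph{family} is a deformation equivalence class of triples.

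Let $\Delta$ be the set of the $c$ exceptional curves on $Y$, let $R$ be their span, and let $M$ be the primitive closure of $R$. Put
$$P=M^\perp\subset H^2(Y,\Z),\qquad I=H^2(X,\Z)^G,\qquad \Omega=I^\perp\subset H^2(X,\Z).$$
Both $P$ and $I$ have signature $(3,19-c)$. Pulling back from the complement of $\Delta$ gives an inclusion of finite index $\pi^*:P^\vee\to I$ which multiplies the form by $|G|$ (see \cite{N1,W}). Every root of $M$ lies in $R$, because up to sign it is effective and contracted in $X/G$.

We identify $\cA=P^\vee/P$ with $M^\vee/M$. We write $q,b$ for the discriminant forms of $P$, and $\cA_p$ for the $p$-primary part. The group of $G$-linearized line bundles on $X$ is $NS(Y)/R$. Its map to $R^\vee/R=\bigoplus_i\Hom(G_i,\C^*)$ records the characters of the stabilizers $G_i$, one for each singular point of $X/G$. In particular the \emph{code} $\cC=M/R$ is $\Hom(G,\C^*)$, embedded by restriction, and
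$$\cA=\cC^\perp/\cC,\qquad |\cA|=|\det R|/|G^{ab}|^2 .$$
The \emph{weight} of a class in $R^\vee/R$ is the minimum of $-x^2$ over its representatives, and it computes $q$ modulo $2$. The standard generators for $A_k$ and $D_5$ have weights $k/(k+1)$ and $5/4$, and the nonzero classes of $D_4$ have weight $1$. Nonzero words of $\cC$ have even weight at least $4$.

Tables \ref{t1} and \ref{t2} reproduce the cases with $c\le18$ of \cite[Table 2]{X}. Here $C_k=\Z/k\Z$, and $\cD_k$ is dihedral of order $k$. There is one lattice $M$ for each entry \cite{X,Ha}. For $c=18$ we denote by $\delta$ the squarefree part of $\det P=-|\cA|$. The ranks $r_i$ are explained in Section \ref{sym}.

\begin{table}[ht]\small
\caption{The cases with $c\le17$.}\label{t1}
$\begin{array}{lll|lll}
G&R&G^{ab}&G&R&G^{ab}\\\hline
C_2&8A_1&2&\cD_{10}&8A_1+2A_4&2\\
C_3&6A_2&3&\fA_4&4A_1+6A_2&3\\
C_2^2&12A_1&2^2&\cD_{12}&9A_1+A_2+A_5&2^2\\
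C_4&2A_1+4A_3&4&C_2^4&15A_1&2^4\\
C_5&4A_4&5&C_2\times\cD_8&10A_1+2A_3&2^3\\
\cD_6&8A_1+3A_2&2&\Gamma_2c_1&5A_1+4A_3&2\times4\\
C_6&2A_1+2A_2+2A_5&6&Q_8*C_4&6A_1+A_3+2D_4&2^3\\
C_2^3&14A_1&2^3&\fA_{3,3}&8A_1+4A_2&2\\
\cD_8&9A_1+2A_3&2^2&\fS_4&5A_1+3A_2+2A_3&2\\
C_2\times C_4&4A_1+4A_3&2\times4&2^4C_2&8A_1+3A_3&2^3\\
Q_8&3A_3+2D_4&2^2&Q_8*Q_8&9A_1+2D_4&2^4\\
Q_8&A_1+4D_4&2^2&2^4C_3&5A_1+6A_2&3\\
C_3^2&8A_2&3^2&&&
\end{array}$
\end{table}

\begin{table}[ht]\small
\caption{The cases with $c=18$.}\label{t2}
$\begin{array}{llllcr}
G&R&G^{ab}&|\cA|&(r_0,r_1,r_2)\text{ at }2&\delta\\\hline
C_7&3A_6&7&7&(4,0,0)&-7\\
C_7\rtimes C_3&6A_2+A_6&3&3^4\cdot7&(4,0,0)&-7\\\hline
C_2\times C_6&3A_1+3A_5&2\times6&2^2\cdot3&(2,2,0)&-3\\
C_3\times\cD_6&2A_1+3A_2+2A_5&6&2^2\cdot3^3&(2,2,0)&-3\\
C_3\times\fA_4&A_1+6A_2+A_5&3^2&2^2\cdot3^3&(2,2,0)&-3\\
Q_{12}&A_2+2A_3+2D_5&4&2^4\cdot3&(2,0,2)&-3\\
\fS_{3,3}&6A_1+A_2+2A_5&2^2&2^4\cdot3^3&(0,4,0)&-3\\
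\fA_5&4A_1+3A_2+2A_4&1&2^4\cdot3^3\cdot5^2&(0,4,0)&-3\\
C_3\rtimes\cD_8&5A_1+A_3+A_5+D_5&2^2&2^6\cdot3&(0,2,2)&-3\\
\fA_{4,3}&4A_1+3A_2+A_3+D_5&2&2^6\cdot3^3&(0,2,2)&-3\\\hline
C_2\times Q_8&2A_1+4D_4&2^3&2^4&(0,4,0)&-1\\
\Gamma_{13}a_1&6A_1+3D_4&2^4&2^4&(0,4,0)&-1\\
C_2\times\fA_4&4A_1+2A_2+2A_5&6&2^4\cdot3^2&(0,4,0)&-1\\
4^2\fA_4&2A_1+6A_2+D_4&3&2^4\cdot3^4&(0,4,0)&-1\\
C_4^2&6A_3&4^2&2^4&(2,0,2)&-1\\
4^2C_3&6A_2+2A_3&3&2^4\cdot3^4&(2,0,2)&-1\\
\Gamma_4c_2&4A_1+2A_3+2D_4&2^3&2^6&(0,2,2)&-1\\
C_2\times\fS_4&5A_1+A_2+2A_3+A_5&2^2&2^6\cdot3^2&(0,2,2)&-1\\
3^2C_4&2A_1+2A_2+4A_3&4&2^6\cdot3^2&(0,2,2)&-1\\
\Hol&2A_1+4A_3+A_4&4&2^6\cdot5&(0,2,2)&-5\\\hline
C_8&A_1+A_3+2A_7&8&2^3&(2,1,1)&-2\\
SD_{16}&4A_1+A_3+A_7+D_4&2^2&2^7&\text{see \eqref{eight}}&-2\\
\Gamma_7a_1&3A_1+5A_3&2\times4&2^7&(0,1,3)&-2\\
\Gamma_{25}a_1&5A_1+3A_3+D_4&2^3&2^7&(0,1,3)&-2\\
2^4\cD_6&3A_1+3A_2+3A_3&2&2^7\cdot3^3&(0,1,3)&-6
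\end{array}$
\end{table}

\subsection{The classification}
Let $v\in P^\vee$ be the primitive vector such that $\pi^*v$ is a positive multiple $kL$ of $L$. By the description above, $L^k$ is the first linearizable power of $L$. We put $T=v^\perp\cap P$.

\begin{defi}
The \emph{type} of $(X,G,L)$ is the isometry class of $(M,\alpha,n)$, where $\alpha\in\cA$ is the class of $v$ and $n=v^2$.

A pair $(\alpha,n)\in\cA\times\Q_{>0}$ is \emph{admissible} for $P$ if $n\equiv q(\alpha)\bmod 2\Z$ and, for each prime $p$ dividing $|\cA|$, some $w\in P_p^\vee\setminus pP_p^\vee$ of class $\alpha_p$ satisfies $w^2\equiv n\bmod 2p\Z_p$.
\end{defi}

\begin{theorem}\label{main}
Let $M$ be the exceptional lattice of a finite symplectic action on a K3 surface, and let $c=\rk M$.
\begin{itemize}
\item[1)] If $c\le18$, two triples with exceptional lattice $M$ are deformation equivalent if and only if they have the same type.
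\item[2)] If $c\le18$, then $(M,\alpha,n)$ is the type of a triple if and only if $(\alpha,n)$ is admissible. Thus the families correspond bijectively to the $O(M)$-orbits of admissible pairs. Each is irreducible of dimension $19-c$.
\item[3)] If $c=19$, the number of inequivalent triples of type $(M,\alpha,n)$ is unbounded as $(\alpha,n)$ varies.
\end{itemize}
\end{theorem}

\begin{rem}
The lattices $P_p$ are determined by $M$, and admissibility is a finite check. It depends only on $\alpha$ and on $n$ modulo $2\prod_{p\mid|\cA|}p$, so the number of families is periodic in $n$. The condition at $p$ is automatic if $P_p$ contains the hyperbolic plane $U$.
\end{rem}

\subsection{Deformations}
The next proposition is the usual application of the Torelli theorem (cf.\ \cite{N1,W,AD}).

\begin{prop}\label{torelli}
Let $(X,G,L)$ be a triple.
\begin{itemize}
\item[1)] For every primitive $v'\in P^\vee$ with $v'^2>0$ there is a triple with the same $M$, $P$, $I$ and $\pi^*$ whose vector is $\pm v'$.
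\item[2)] A second triple is deformation equivalent to $(X,G,L)$ if and only if some isometry $H^2(Y,\Z)\to H^2(Y',\Z)$ sends $\Delta$ to $\Delta'$ and $v$ to $v'$, and respects the orientations of positive planes in $T$ and $T'$ given by the periods.
\end{itemize}
\end{prop}
\begin{proof}
1) Consider the pairs formed by a period $\omega$ in $I\otimes\C$ and a positive vector $\kappa\in I\otimes\R$ orthogonal to it, such that no root of $H^2(X,\Z)$ is orthogonal to both. As $\Omega\subset L^\perp$ contains no roots, the last condition removes a locally finite union of subsets of real codimension $3$. So this space has two components, exchanged by $\kappa\mapsto-\kappa$. By \cite[VIII.12.3 and VIII.14.1]{BHPV} it parametrizes marked K3 surfaces with a K\"ahler class, and $G$ acts symplectically on all of them. The lattices and $\pi^*$ are locally constant. Take $\omega$ very general and orthogonal to $\pi^*v'$, and take $\kappa=\pm\pi^*v'$ in the component of $X$.

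2) Necessity is clear. From the oriented period domain of $T$ remove the hyperplanes $r^\perp$, for the roots $r\in v^\perp\setminus M$. They are proper and locally finite, so a connected manifold of dimension $19-c$ remains. Each of its points is the period of a unique marked K3 surface on which $v$ is nef and $\Delta$ is the set of curves orthogonal to $v$. Locally these surfaces vary holomorphically, and contracting $\Delta$ gives a family which is locally trivial along its singular points. Over a small ball the fundamental group of the smooth locus is constant. The universal covers, completed over the singular points, therefore form a deformation of triples as soon as one of them is a triple. Connectedness concludes the proof.
\end{proof}

\begin{lemma}\label{exist}
Let $P$ be any indefinite even lattice of rank at least $4$. A pair $(\alpha,n)$ with $n>0$ is admissible if and only if some primitive $v\in P^\vee$ has class $\alpha$ and square $n$.
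\end{lemma}
\begin{proof}
One direction is clear. Conversely, given $w$ as in the definition, choose $z\in P_p$ with $w\cdot z=1$. By Hensel's lemma $Q(w+p\lambda z)=Q(w)+p\lambda+p^2\lambda^2Q(z)$ takes the value $n/2$. If $p\nmid|\cA|$, then $P_p\supset U$. So there is a primitive solution at every prime. Integral solutions for an indefinite form in at least four variables approximate local ones at any finite set of primes \cite[Ch.~9, Theorem 1.5]{Cas}. Apply this to $P^\vee$ and to the primes dividing $2|\cA|$ or the numerator of $n$. At the other primes primitivity is automatic.
\end{proof}

Since $-1\in O(M)$, these results give the existence statement in Theorem \ref{main}, as well as the irreducibility and dimension of each family.

They also give part 3). If $c=19$, then $P$ is positive definite of rank $3$. The number of $O(P)$-orbits of primitive $v\in P^\vee$ with $v^2\le N$ grows like $N^{3/2}$, and different orbits give inequivalent triples. The number of types with $n\le N$ grows at most linearly.

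It remains to prove that, for $c\le18$, the type determines the family. We assume $c\le18$ from now on.

\section{Isometries of the exceptional lattice}\label{sym}
A \emph{symmetry} is an automorphism of $\cA$ induced by $O(M)$. The Weyl group of $R$ acts trivially on $\cA$, so every symmetry comes from a permutation of $\Delta$. An automorphism of $\cA_p$ is called a symmetry if it becomes one when extended by the identity on the other primary parts. For example, $-1$ on $\cA_p$ is a symmetry, obtained by reversing suitable Dynkin diagrams.

The groups $C_8\subset SD_{16}$ have the same invariant lattice $U(8)\oplus\langle2\rangle\oplus\langle4\rangle$ \cite[Proposition 5.1]{GS3}. Comparing discriminants gives $\pi^*P^\vee=I$ for both, hence
\begin{equation}\label{eight}
P_{C_8}\simeq U\oplus\langle2\rangle\oplus\langle4\rangle,\qquad P_{SD_{16}}\simeq P_{C_8}(2).
\end{equation}
For $G\ne SD_{16}$ the tables give $4\cA_2=0$, and always $p\cA_p=0$ for odd $p$. So, apart from $(G,p)=(SD_{16},2)$, there is a Jordan splitting
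$$P_p=J_0\oplus J_1\oplus J_2,$$
where $J_i$ is $p^i$-modular of rank $r_i$, and $r_2=0$ for odd $p$.

To compute these ranks at $2$, suppose $G\neq C_8,SD_{16}$. Let $k$ be the number of points of type $A_3$ or $D_5$, and let $f$ be the number of factors $\Z/4\Z$ of $\cC$. On $2$-primary parts, $\cC\cap2(R^\vee/R)$ is a binary code of length $k$ and minimum distance at least $4$. Its dimension is at most $0,1,2$ for $k\le3,5,6$ respectively, and in the tables $f$ attains this bound. So this code is $2\cC$. Duality gives $|2\cC^\perp|=2^{k-f}$, and therefore $r_2=k-2f\le3$. Together with $|\cA|$ and $\rk P$ this determines $r_0$ and $r_1$.

\subsection{Odd primes}
A reflection of $\cA_p$ is of one of two \emph{kinds}, according to the square class of the value of $q$ on its vector.

\begin{lemma}\label{symodd}
Let $p$ be odd and $r_0\le3$. Every element of $O(\cA_p)$ is a symmetry, except possibly for $G=C_3^2$, $\fA_{3,3}$, $C_3\times\cD_6$, $\fS_{3,3}$. For these four groups there are symmetries which are reflections of either kind.
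\end{lemma}
\begin{proof}
If $r_1=1$, then $O(\cA_p)=\{\pm1\}$. The other cases fall into three classes.

For $\fA_4$, $2^4C_3$, $C_7\rtimes C_3$, $4^2C_3$, $4^2\fA_4$ and $p=3$, the code is spanned by $(1,\dots,1)$ on $6A_2$. The group $\fS_6\times\{\pm1\}$ acts faithfully on $\cA_3$. Its order $1440$ is the largest order of an orthogonal group in dimension $4$ over $\mathbb F_3$.

For $3^2C_4$, $\fS_4$, $\fA_5$, $\fA_{4,3}$, $2^4\cD_6$, $\fA_{3,3}$, the points of type $A_{p-1}$ give an orthogonal basis of $\cA_p$, and all its signed permutations are symmetries. The same holds for $C_3^2$ and $C_3\times\fA_4$, using the differences of the pairs of $A_2$ points with conjugate stabilizers. Indeed, exchanging the points of a pair changes a sign, and $GL(G^{ab})$ permutes the four lines of $G^{ab}$ arbitrarily. Signed permutations exhaust $O(\cA_p)$ when $(p,r_1)=(3,2),(5,2),(3,3)$, where the orders are $8,8,48$. For $(p,r_1)=(3,4)$ they include reflections of both kinds.

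For $C_2\times\fS_4$ and $\fS_{3,3}$, reversing an $A_2$ or an $A_5$ gives reflections with $q=2/3$ and $q=4/3$. For $C_2\times\fA_4$ and $C_3\times\cD_6$, the words of order $3$ are supported on $2A_2+2A_5$. Exchanging these two $A_2$ points is a reflection with $q=4/3$. We get $q=2/3$ by multiplying it by $-1$ for the first group, and by reversing the third $A_2$ for the second. When $r_1=2$ these two orthogonal reflections generate $O(\cA_3)$, which has order $4$.
\end{proof}

\subsection{The prime 2}
Let $\Xi=\{\xi\in\cA: 2\xi=0,\ q(\xi)=1\}$. For $\xi\in\Xi$ put $\tau_\xi(\eta)=\eta+2b(\eta,\xi)\xi$. If $\xi$ has a representative $m\in M^\vee$ of square $-1$, then $\tau_\xi$ is a symmetry, induced by $\sigma_m$. Distinct elements of order $2$ and weight $1$ in $\cC^\perp$ give distinct elements of $\Xi$.

One such element is the class $2$ at an $A_3$ point, if $\cC$ has no element of order $4$. Another is the sum of the classes of two \emph{twins}, that is, of two $A_1$ points with conjugate stabilizers. An involution has eight fixed points, so if its centralizer is $C_2^k$ it gives $2^{4-k}$ mutual twins. Hence $SD_{16}$, $\fS_{3,3}$, $\fA_5$, $C_3\rtimes\cD_8$, $\fA_{4,3}$ have four mutual twins, and $C_2\times\fS_4$ has two pairs of twins.

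\begin{lemma}\label{symtwo}
{\rm1)} Suppose $r_2=3$, and let $\xi_0$ have coordinate $2$ at every $A_3$ point and $0$ elsewhere. Then $\tau_{\xi_0}$ is a symmetry.

{\rm2)} For $G=SD_{16}$, $3^2C_4$, $\Hol$, every $\tau_\xi$ is a symmetry.
\end{lemma}
\begin{proof}
1) The groups $2^4C_2$, $\Gamma_{25}a_1$, $2^4\cD_6$ have the subgroups $C_2^4$, $Q_8*Q_8$, $2^4C_3$ of index $2$, whose quotients have no $A_3$ points. The corresponding word therefore has coordinate $2$ at all three $A_3$ points. It is half the sum of the eight branch curves of a K3 double cover, so it has weight $4$. Thus $\xi_0$ is equivalent to an element of weight $1$. The same conclusion holds for $\Gamma_7a_1$, where twice a word of order $4$ is supported on four of the five $A_3$ points.

There remains $Q_8$ with $R=3A_3+2D_4$. Let $e_i$ be the generators at the $A_3$ points and $\gamma_i$ the nonzero classes of $D_4$. The nonzero words are $\xi_0+(2e_i;\gamma_i,\gamma_i)$, and $\cA$ is generated by the $\eta_i=(e_i;\gamma_i,0)$. Exchanging the two $D_4$ points sends $\eta_i$ to $-\eta_i+\xi_0=-\tau_{\xi_0}(\eta_i)$.

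2) For $SD_{16}$ we have $|\Xi|=8$ by \eqref{eight}. There are also eight elements of weight $1$: six pairs of twins, the class $2$ at $A_3$, and the nonzero class in the restriction of $\cC$ to $D_4$.

For the other two groups, $\cC$ is spanned by $g=(1,1;1,1,1,1)$ on $2A_1+4A_3$. An element $\eta=(a_1,a_2;c_1,\dots,c_4)$ lies in $\cC^\perp$ if and only if $\sum c_i\equiv2(a_1+a_2)\bmod4$. So $\Xi$ consists of $(1,1;0,0,0,0)$, which has weight $1$, and the permutations of $\xi=(1,1;2,2,0,0)$. The symmetry $\rho(\eta)=(a_2,a_1;-c_2,-c_1,-c_4,-c_3)$ satisfies
$$\rho(\eta)+(c_1+c_2)g=\eta+(a_1+a_2+c_1+c_2)(\xi+2g).$$
Hence $\rho=\tau_\xi$.
\end{proof}

\section{Reduction to spinor norms}\label{spin}
Fix a triple. Let $K_p$ be the group of isometries of $P_p$ which fix $v$ and induce a symmetry of $\cA_p$. It is an open subgroup of $O(T\otimes\Q_p)$. We shall use two facts which follow from the formula for a reflection. If $t\in T_p$ and $Q(t)$ is a unit, then $\sigma_t$ acts trivially on $\cA_p$, so $\sigma_t\in K_p$. If $t\in T_2\cap2P_2^\vee$ and $Q(t)\equiv2\bmod4$, then $\sigma_t$ preserves $P_2$ and induces $\tau_{t/2}$.

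\begin{defi}
Let $D$ be a squarefree integer, and let $\varepsilon_p$ be signs, almost all equal to $1$, with $\prod_p\varepsilon_p=1$. Using the Hilbert symbol, define a character of $O(T\otimes\Q_p)$ by
$$\chi_p(\sigma_t)=\varepsilon_p\,(D,-Q(t))_p .$$
We call $(D,(\varepsilon_p))\ne(1,(1))$ an \emph{obstruction} if $\chi_p(K_p)=1$ for all primes $p$.
\end{defi}

\begin{prop}[cf.\ \cite{MM}]\label{mm}
If there is no obstruction, every triple of the same type is deformation equivalent to the given one.
\end{prop}
\begin{proof}
Let $\theta$ be the pair formed by the determinant and the spinor norm, normalized by $\theta(\sigma_t)=(-1,-Q(t))$. Let $O^+\subset O(T\otimes\Q)$ be the subgroup preserving the orientation of positive planes. As $T$ is indefinite of rank at least $3$, we have $\theta(O^+)=\{\pm1\}\times\Q_{>0}$ modulo squares \cite[101:8]{OM}.

Put $K=\prod K_p$. For almost all $p$ the group $\theta(K_p)$ contains $\{\pm1\}\times\Z_p^*$. So the quotient of the restricted product of the groups $\{\pm1\}\times\Q_p^*/\Q_p^{*2}$ by $\theta(O^+)\theta(K)$ is a finite elementary $2$-group. Its nontrivial characters are exactly the obstructions, so it is trivial. By strong approximation for the spinor kernel \cite[104:4]{OM}, the finite adelic orthogonal group of $T$ equals $O^+K$.

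Let $\Lambda=H^2(Y,\Z)$, and let $\Lambda'$ be the analogous lattice for a triple of the same type. The type determines $S=\Lambda\cap(M\otimes\Q+\Q v)$, so we can identify $S$ with $S'$, respecting $v$ and $\Delta$. By Witt's theorem this extends to an identification $\Lambda\otimes\Q=\Lambda'\otimes\Q$. After a reflection of $T\otimes\Q$, it respects the orientations.

An isometry between primitive sublattices of an even unimodular $\Z_p$-lattice extends to the whole lattice \cite[(4.4)]{Kn}. Hence $\Lambda'_p=g_p\Lambda_p$ with $g_p\in O(T\otimes\Q_p)$, and $g_p=1$ for almost all $p$. Write $(g_p)=\gamma k$ with $\gamma\in O^+$ and $k\in K$. Choose $\mu\in O(M)$ preserving $\Delta$ and acting on $\cA$ as $k$ does. Then $\mu\oplus k_p$ preserves $\Lambda_p$, so $\mu^{-1}\oplus\gamma$ carries $\Lambda$ onto $\Lambda'$. Proposition \ref{torelli} applies.
\end{proof}

For $c=18$ one value of $D$ needs a global argument. Call a vector $t\in P\otimes\Q_p$ with $t^2\ne0$, and its reflection, \emph{good} if the ternary space $t^\perp\subset P\otimes\Q_p$ is isotropic. If $P\otimes\Q_p=U\oplus B$, Witt cancellation shows that $t$ is good exactly when $B$ represents $Q(t)$. The nonzero values of $B$ form a coset of the norms from $\Q_p(\sqrt\delta)$. So the good vectors are those with one prescribed value of $(\delta,Q(t))_p$.

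\begin{lemma}\label{good}
If $c=18$ and every $K_p$ contains a good reflection, there is no obstruction with $D=\delta$.
\end{lemma}
\begin{proof}
By Hasse--Minkowski, $P\otimes\Q=U\oplus B$, and $B$ is positive definite. Let $a>0$ be a value of $Q$ on $B$. An obstruction with $D=\delta$ would have $\varepsilon_p=(\delta,-a)_p$ for all $p$. Then $\prod\varepsilon_p=(\delta,-a)_\infty=-1$, a contradiction.
\end{proof}

\section{Local computations}\label{loc}
In this section $(G,p)\ne(SD_{16},2)$. Put $\varphi(x)=v\cdot x$. Then $\varphi:P_p\to\Z_p$ is onto, with kernel $T_p$. A \emph{plane} is a modular lattice of rank $2$. Modular sublattices of $J_i$ are understood to be $p^i$-modular, so they are orthogonal summands. Reduction modulo $p$ shows that $J_i\cap T_p$ contains one of rank at least $r_i-2$.

\begin{lemma}\label{jordan}
One can choose the Jordan splitting and an index $j$ with $\varphi(J_j)=\Z_p$ such that one of the following holds:
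\begin{itemize}
\item $J_i\subset T_p$ for all $i\ne j$;
\item $p=2$, $j=0$, $J_1\subset T_2$ and $\varphi(J_2)=2\Z_2$ (the \emph{skew case}).
\end{itemize}
\end{lemma}
\begin{proof}
Take $j$ maximal with $\varphi(J_j)=\Z_p$. Unless $j=0$ and $\varphi(J_2)=2\Z_2$, the vector $w=p^jv$ lies in $P_p$, and its component $w_j$ is primitive in $J_j$. Replace $w_j$ by $w$ in a basis of $J_j$. The Gram matrix is unchanged modulo $p^{j+1}$, and the new lattice pairs with $P_p$ into $p^j\Z_p$. So it is again a Jordan component, and its complement lies in $T_p$. In the remaining case apply this argument to $J_0\oplus J_1$.
\end{proof}

\subsection{Odd primes}
\begin{prop}\label{odd}
Let $p$ be odd.
\begin{itemize}
\item[1)] The group $K_p$ contains a reflection, which can be chosen good if $c=18$.
\item[2)] If an obstruction has $p\mid D$, then $c=18$ and $p\mid\delta$. If moreover $G=2^4\cD_6$, then $D/\delta$ is a square in $\Q_3$.
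\end{itemize}
\end{prop}
\begin{proof}
If $J_i\cap T_p$ contains a plane whose isometries lie in $K_p$, then $K_p$ contains a reflection, and rotations with every unit spinor norm. Hence $p\nmid D$. This applies if $r_0\ge4$, or if $r_0\ge2$ and $j=1$. By Lemma \ref{symodd} it applies if $r_1=4$ and $r_0\le1$. If $j=0$, $r_1\ge2$ and $r_0\le3$, the same conclusion follows by lifting to $J_1\subset T_p$ the reflections of both kinds in that lemma. These cases cover $c\le17$, and also $c=18$ unless $\{r_0,r_1\}=\{1,3\}$. In the latter case $p\mid\delta$.

For $2^4\cD_6$, suppose $3\mid D$. Then $j=1$ and $J_1\cap T_3$ is not modular. So $3v$ lies in an isotropic plane $H\subset J_1$, and $H^\perp=\langle x\rangle\oplus\langle y\rangle\subset T_3$. The rotation $\sigma_x\sigma_y\in K_3$ has spinor norm $-\delta$. Of the two ramified characters $(D,\cdot)_3$, only $(\delta,\cdot)_3$ is trivial on $-\delta$.

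It remains to find good reflections for $c=18$. A modular lattice of rank $3$ is isotropic. So if one $r_i$ is $4$, the reflections found above are good.

Let $\{r_0,r_1\}=\{1,3\}$. If $r_j=3$, use a generator of the other component. If $r_j=1$, then $T_p$ is modular and $K_p$ contains reflections of both kinds. One of them is good, because $(\delta,\cdot)_p$ is ramified.

Let $r_0=r_1=2$. Table \ref{t2} gives $(p,\delta)=(3,-1)$ or $(5,-3)$, so exactly one of $J_0,J_1$ is isotropic. Any primitive vector of the other one which lies in $T_p$ is good, and its reflection lies in $K_p$ by Lemma \ref{symodd}.
\end{proof}

\subsection{The prime 2}
For a $2^i$-modular lattice $B$, let $u(B)$ be the unit part of $\det B$ modulo squares. A vector $x\in B$ is \emph{odd} if $x^2/2^i$ is odd, and $B$ is \emph{even} if it has no odd vectors. We recall some standard facts. An odd modular lattice has an orthogonal basis. A modular lattice of rank at least $3$ contains an even plane. The even planes are $U(2^i)$ and $V(2^i)$, where $V=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. They have $u=-1$ and $u=3$, and on both $Q$ takes all values in $2^i\Z_2^*$. A plane is isotropic if and only if $u=-1$.

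Suppose that a $2^i$-modular plane $H$ contains a primitive $t$ with $2^{i+2}\mid t^2$. Then $u(H)\equiv3\bmod4$, and $u(H)=-1$ if $2^{i+3}\mid t^2$. Moreover any $2^i$-modular lattice $H\oplus\langle y\rangle$ is isotropic, by Hensel's lemma applied to $t$ or $t+2y$.

Let $\cU\subset(\Z/8\Z)^*$ be the group of unit square classes which are spinor norms of rotations in $K_2$. We call $\cU$ \emph{full} if it is all of $(\Z/8\Z)^*$.

\begin{lemma}\label{units}
\begin{itemize}
\item[1)] If $x,y\in T_2$ and $1+x\cdot y+Q(x)Q(y)$ is a unit, it belongs to $\cU$.
\item[2)] If $T_2$ contains a unimodular plane, $\cU$ is full. If $T_2$ contains a $2$- or $4$-modular plane, or in the skew case, $5\in\cU$.
\item[3)] The group $\cU$ contains a unit congruent to $3$ modulo $4$ in each of these cases:
\begin{itemize}
\item[(a)] $T_2$ contains orthogonal $x,y$ with $Q(x)$ odd and $Q(y)\equiv2\bmod4$;
\item[(b)] $J_1\cap T_2$ contains a plane with $u\equiv3\bmod4$, or $J_2$ is such a plane and lies in $T_2$;
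\item[(c)] $J_2\cap T_2$ contains an even plane, or we are in the skew case and $J_2$ contains one.
\end{itemize}
\end{itemize}
\end{lemma}
\begin{proof}
1) In the Clifford algebra of $Q$ the element $1+xy$ has the stated norm $N$. Conjugation by it is a rotation of spinor norm $N$, namely
$$z\mapsto z+N^{-1}\big((y\cdot z)x-(x\cdot z)y\big)(1+yx).$$
Both $x(1+yx)$ and $y(1+yx)$ lie in $\Z_2x+\Z_2y$. So this rotation preserves $P_2$, fixes $v$, and acts trivially on $\cA_2$.

2) For a unimodular plane use its reflections. For a $4$-modular plane apply 1) to a basis $x,y$, chosen orthogonal if the plane is odd. For a $2$-modular plane use $2x,y$.

In the skew case choose $z\in J_0$ with $\varphi(z)=1$. Since $J_0$ is even and unimodular, there is $t\in J_0\cap T_2$ with $t\cdot z$ odd. For $y\in J_2$ put
\begin{equation}\label{prime}
y'=y-\varphi(y)z\in T_2,\qquad\text{so that}\quad Q(y')\equiv Q(y)\bmod4 .
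\end{equation}
If $\varphi(y)\equiv2\bmod4$, then $t\cdot y'\equiv2\bmod4$. Now apply 1) to $2t,y'$.

3) Case (a) follows from 1). In case (b) use $-1$ on the plane. It has spinor norm $u$ and induces $\pm1$ on $\cA_2$.

In case (c) let $B$ be the even plane, and suppose first $B\subset T_2$. By (b) we may assume $J_2=B\oplus\langle w\rangle$. Both $\xi=w/2$ and $\xi=\xi_0$ satisfy $2b(\xi,\eta)\equiv q(2\eta)\bmod2$ for all $\eta\in\cA_2$, so they are equal. Thus $-1$ on $B$ induces $-\tau_{\xi_0}$, and lies in $K_2$ by Lemma \ref{symtwo}.

In the skew case, if $\varphi(y)\equiv2\bmod4$ for some $y\in B$, apply 1) to $t,y'$. Otherwise apply the proof of Lemma \ref{jordan} to $J_0\oplus J_1\oplus B$. The parity of a Jordan component is invariant, so this reduces us to $B\subset T_2$.
\end{proof}

\section{Connectedness of the families}\label{conn}
Suppose that an obstruction exists. Then $D\ne1$. Indeed, if $D=1$, Proposition \ref{odd} gives $\varepsilon_p=1$ for all odd $p$, hence also for $p=2$. Furthermore $(D,\cU)_2=1$. So $D$ is odd if $5\in\cU$, and $D\equiv1\bmod4$ if $\cU$ is full. We derive a contradiction in every case. By Proposition \ref{mm} this completes the proof of Theorem \ref{main}.

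\subsection{Families of dimension at least 2}
Let $c\le17$. By Proposition \ref{odd}, $D\in\{-1,\pm2\}$, so it suffices to show that $\cU$ is full. Let $J_i'$ be a modular sublattice of maximal rank in $J_i\cap T_2$, except that we put $J_2'=J_2$ in the skew case. By Lemma \ref{units} we may assume $J_0'=0$. Then
$$\rk J_1'+\rk J_2'\ge\rk P-2\ge3,$$
so $5\in\cU$. If $J_1'$ or $J_2'$ contains an even plane, cases (b) and (c) of the lemma conclude. Otherwise both have rank at most $2$, so both are nonzero and contain odd vectors $x\in J_1'$ and $y\in J_2'$. Case (a) applies to $x,y$, or to $x,y'$ as in \eqref{prime}.

\subsection{Families of dimension 1}
Let $c=18$. By Proposition \ref{odd} every odd prime factor of $D$ divides $\delta$. By the same proposition and Lemma \ref{good}, it is enough to show that \emph{$D=\delta$ and $K_2$ contains a good reflection}. We go through Table \ref{t2}, calling $(r_0,r_1,r_2)$ the \emph{shape}.

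We first record a fact about the shape $(0,4,0)$. Here $T_2=B\oplus\langle t\rangle$, where $B$ is a plane and $t$ is primitive in the plane $H=B^\perp$.
\begin{itemize}
\item[$(*)$] If $\cU$ is not full, then $\delta\equiv3\bmod4$ and $K_2$ contains a good reflection.
\end{itemize}
Indeed $5\in\cU$, so (b) gives $u(B)\equiv1\bmod4$. In particular $B$ has an orthogonal basis $x,y$. By (a) and (b), $4\mid Q(t)$. Hence $u(H)\equiv3\bmod4$, and $x^\perp=H\oplus\langle y\rangle$ is isotropic.

\medskip
{\bf The case $\delta=-7$.} Here $T_2$ contains a unimodular plane $B$. So $\cU$ is full and $D=\delta$. Take $t\in B$ with $Q(t)$ odd. Its complement in $B$ is spanned by a vector $t'$ with $Q(t')$ odd, and $B^\perp$ represents $-Q(t')$. So $t$ is good.

\medskip
{\bf The case $\delta=-3$, $r_0=2$.} Write $P_2=J_0\oplus J$. Both planes have $u\equiv3\bmod4$, and exactly one is isotropic.

For $Q_{12}$ the code is spanned by $(1,1;1,1)$ on $2A_3+2D_5$. So $q$ vanishes on $2\cA_2$, and $(1,0;1,0)$ is isotropic of order $4$. Hence $J=U(4)$. For the other three groups, the involution in the stabilizer of an $A_5$ point also gives an $A_1$ point. The sum of the two classes of order $2$ has weight $2$, so it is a nonzero isotropic element of $\cA_2$. Hence $J\not\simeq V(2)$.

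In all four cases Lemma \ref{units} shows that $\cU$ is full, so $D=\delta$. If $J$ is isotropic, then $J_0=V$, and a primitive $t\in J_0\cap T_2$ is good with $Q(t)$ odd. Otherwise $J_0=U$, and $J=J_1$ has odd vectors, which are good. As $(\delta,\cdot)_2$ is unramified, all vectors with $Q$ odd are then good. There is one in $T_2$, because $T_2$ contains $J_0$ or $J_1$.

\medskip
{\bf The case $\delta=-3$, $r_0=0$.} These groups have four mutual twins. Let $\xi_{ik}\in\Xi$ be the classes of their pairs, and lift them to $t_{ik}/2$ with $t_{ik}\in P_2$. We can number the twins so that $\alpha$ has the same coordinate at the first two. Then $b(\xi_{12},\alpha)=0$. Since $\varphi(P_2)=\Z_2$, we can take $t_{12}\in T_2$, so $\sigma_{t_{12}}\in K_2$.

The vectors $t_{12},t_{23}$ span $V(2)$, whose complement has $u=-1$. Hence $t_{12}$ is good. Finally $\cU$ is full, so $D=\delta$. For the shape $(0,4,0)$ this is $(*)$. For $(0,2,2)$ it follows from Lemma \ref{units}, since $J_1$ is even and so both planes have $u\equiv3\bmod4$.

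\medskip
In the next three paragraphs $\delta=-1$ or $-5$. Lemma \ref{units} gives $5\in\cU$. So $D=-1$ if $\delta=-1$, while $D\in\{-1,\pm5\}$ for $\Hol$. Unless $D=5$, none of (a), (b), (c) can occur. The shape $(0,4,0)$ is settled by $(*)$.

\medskip
{\bf The case $\delta=-1$, shape $(2,0,2)$.} We claim that $\cA_2$ has an orthogonal basis $\eta_1,\eta_2$ with $q(\eta_1)=q(\eta_2)$, such that changing the sign of $\eta_2$ is a symmetry. For $4^2C_3$ use the two $A_3$ points. For $C_4^2=\langle a,a'\rangle$, let $g_1,\dots,g_6$ generate the stabilizers, starting with $a,a',a+a',a-a'$. Then $\cC^\perp=\{(c_i):\sum c_ig_i=0\}$. Take
$$\eta_1=(1,1,-1,0,0,0),\qquad\eta_2=(1,-1,0,-1,0,0),$$
and the symmetry which exchanges $a$ and $a'$.

It follows that $P_2=U\oplus\langle y_1\rangle\oplus\langle y_2\rangle$, with $y_i/4$ of class $\eta_i$. If some $\varphi(y_i)$ were odd, $T_2$ would contain a unimodular plane. So both are even, and there is an isotropic $z\in U$ with $\varphi(z)=1$. The vector $y_2-\varphi(y_2)z\in T_2$ is orthogonal to $z$, hence good. Its reflection induces the symmetry $\tau_{2\eta_2}$.

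\medskip
{\bf The case $\delta\in\{-1,-5\}$, shape $(0,2,2)$, with $J_1$ even.} Since $u(J_1)u(J_2)\equiv3\bmod4$, the plane $J_2$ is odd. For $3^2C_4$ and $\Hol$ the code in Lemma \ref{symtwo} shows that $J_2$ is even. So $G$ is $\Gamma_4c_2$ or $C_2\times\fS_4$, and $D=\delta$. By (b), $j=1$. Let $y,\tilde y$ be an orthogonal basis of $J_2\subset T_2$. The class of $y/2$ is the class $2$ at one of the two $A_3$ points, so $\sigma_y\in K_2$. It is good, because $J_1$ represents $-Q(\tilde y)$.

The group $\Gamma_4c_2$ does belong to this case. Its subgroup $C_2\times Q_8$ contains the stabilizers of the $D_4$ points, so it defines the word of weight $4$ supported on $4A_1+2A_3$. Every class of order $2$ therefore involves an even number of $A_1$ points, and $q$ is integral on it.

\medskip
{\bf The case $\delta\in\{-1,-5\}$, shape $(0,2,2)$, with $J_1$ odd.} Here $|\Xi|=4$, and every $\tau_\xi$ is a symmetry. For $C_2\times\fS_4$ use the two $A_3$ points and the two pairs of twins; otherwise use Lemma \ref{symtwo}. So $\sigma_s\in K_2$ for every $s\in T_2$ with $4\nmid Q(s)$. Put $B=J_{3-j}$ and $H=J_j$, so that $T_2=B\oplus\langle t\rangle$ with $t$ primitive in $H$.

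Suppose first $D\ne5$. By (b), $u(B)\equiv1$ and $u(H)\equiv3\bmod4$. Let $x,y$ be an orthogonal basis of $B$. We have $4\mid Q(t)$: for $j=2$ this follows from (a), and for $j=1$ from (a) and the fact that $H$ is odd with $u(H)\equiv3\bmod4$. One of $s=x$ and $s=x+y$ has $Q(s)\equiv2\bmod4$. The rotation $\sigma_s\sigma_{s+t}$ has spinor norm $1+Q(t)/Q(s)$, so $8\mid Q(t)$. Hence $H$ is isotropic if $j=1$ or if $H$ is even.

If $j=2$ and $u(B)=5$, the rotation $\sigma_x\sigma_{x+y}$ has spinor norm $6$ or $14$, which excludes $D=-1$. For $\delta=-1$ this shows that $H$ is always isotropic. For $\Hol$ we have $j=2$ and $H=U(4)$, so $u(B)=5$ and $D=-5$. In both cases $D=\delta$ and $\sigma_x$ is good.

Suppose now $G=\Hol$ and $D=5$. If $j=2$, an orthogonal basis $x,y$ of $J_1$ gives a rotation $\sigma_x\sigma_{x+y}$ whose spinor norm has odd valuation. This is impossible, so $j=1$ and $2\alpha_2=0$. The four $A_3$ coordinates of $\alpha$ then have the same parity, so we may assume that the first two are equal. The class $(0,0;1,-1,0,0)$ therefore lifts to $s/4$ with $s\in T_2$ and $Q(s)\equiv12\bmod16$. The reflection $\sigma_s$ preserves $P_2$ and induces the exchange of these two points. Hence $\varepsilon_2=1$.

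On the other hand $\cA_5$ has a generator with $q=4/5$, and $\det P=-2^6\cdot5$. So $P_5\simeq U\oplus\langle1\rangle\oplus\langle5\rangle$. A good reflection in $K_5$ gives $\varepsilon_5=(5,-1/2)_5=-1$. All other signs are $1$, contradicting $\prod\varepsilon_p=1$.

\medskip
{\bf The groups $C_8$ and $SD_{16}$.} Here $D\in\{-1,\pm2\}$. Consider $C_8$ and the splitting \eqref{eight}. If $\varphi(U)\subset2\Z_2$, then $T_2$ contains a unimodular plane. Otherwise choose an isotropic $z\in U_2$ with $\varphi(z)=1$; then $x\mapsto x-\varphi(x)z$ embeds $\langle2\rangle\oplus\langle4\rangle$ in $T_2$. In either case $Q$ takes the values $1$ and $3$ on $T_2$, and the corresponding reflections lie in $K_2$. For $SD_{16}$ the same holds with the values $2$ and $6$, by Lemma \ref{symtwo}. All signs $\varepsilon_p$ are $1$, and $(D,2)_2=1$. So $(D,-1)_2=(D,-3)_2=1$, which is impossible.

\medskip
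{\bf The shape $(0,1,3)$.} Write $|\cA|=2^7m$, with $m=1$ or $27$. By Proposition \ref{odd}, $D\in\{-1,\pm2\}$ if $m=1$, and $D\in\{-1,\pm2,3,-6\}$ if $m=27$. So $\cU$ is not full, and $J_2\cap T_2$ contains no even plane. Hence $j=2$ and
$$T_2=\langle x\rangle\oplus\langle y\rangle\oplus\langle t\rangle,\qquad J_1=\langle x\rangle,\qquad J_2=\langle y\rangle\oplus H,$$
with $t$ primitive in $H$. By (a), $5\notin\cU$. Parts 1) and 2) of Lemma \ref{units} then give $8\mid Q(t)$. So $J_2$ is isotropic, $\sigma_x$ is good, and $u(H)\equiv3\bmod4$.

The determinant gives $Q(x)Q(y)u(H)=-2m$ up to unit squares. Thus $1+2m\in\cU$ by Lemma \ref{units}. If $m=1$, this forces $D=-2=\delta$.

If $m=27$, it leaves $D=\delta$ and $D=2$. For this group $\Xi$ consists of $\xi_0$ and the classes $2$ at the three $A_3$ points, so $\sigma_y,\sigma_{y+t}\in K_2$. As $5\notin\cU$, we get $16\mid Q(t)$ and $u(H)=-1$. Then $\sigma_x\sigma_y$ has spinor norm $6$, and $(2,6)_2=-1$ excludes $D=2$.

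This exhausts Table \ref{t2} and proves Theorem \ref{main}.\qed

\section{N\'eron--Severi groups and explicit examples}\label{ex}
Let $N$ be an even lattice, let $x\in N^\vee$ represent a class $\alpha$, and let $w$ be a vector orthogonal to $N$ with $w^2=n$. We write $N[\alpha,n]=N+\Z(x+w)$.

\begin{cor}
Let $c\le18$, and consider the triples with exceptional lattice $M$ and minimal Picard number $c+1$.
\begin{itemize}
\item[1)] The lattices $NS(Y)$ are exactly the $M[\alpha,n]$ with $(\alpha,n)$ admissible for $P$.
\item[2)] The lattices $NS(X)$ are exactly the $\Omega[\beta,m]$ with $(\beta,m)$ admissible for $I$.
\item[3)] The lattice $NS(Y)$ with its ray $\Q_{>0}v$ determines the family, and hence $NS(X)$.
\end{itemize}
\end{cor}
\begin{proof}
The lattice $NS(Y)$ consists of the classes whose projection to $P^\vee$ lies in $\Z v$, and similarly for $NS(X)$ and $I^\vee$. Every positive ray occurs by Proposition \ref{torelli}. Now apply Lemma \ref{exist} to $P$ and to $I$, and Theorem \ref{main}.
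\end{proof}

\subsection{Automorphisms of order 8}
By \eqref{eight}, $P\supset U$ and $L^2=8n$. Up to sign, a class $\alpha$ is determined by $q(\alpha)\in\{0,\frac14,\frac12,\frac34,1,\frac32\}$. So the triples $(X,\Z/8\Z,L)$ with $L^2=2d$ form exactly one family if $d\not\equiv5,7\bmod8$, and do not exist otherwise.

\subsection{The group $(\Z/2\Z)^4$}
By Theorem \ref{main} and Proposition \ref{torelli} we may compute $\pi^*$ on a Kummer surface with its translation group, as in \cite{GS4}. Then $P=U(2)^{\oplus3}\oplus\Z E$, where $E$ is the sixteenth Kummer curve of $Y$. Also $I=U(2)^{\oplus3}\oplus\Z F$, where $F$ is half the sum of the Kummer curves of $X$. The quotient map is induced by multiplication by $2$. So $\pi^*$ is multiplication by $4$ on $U(2)^{\oplus3}$, and $\pi^*E=2F$. Hence $\frac14\pi^*$ is an isometry from $\{x\in P:4\mid x^2\}$ onto $I$. In every Picard number we obtain a Hodge isometry
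$$T_X\simeq\{x\in T_Y: x^2\equiv0\bmod4\}.$$

Here $P^\vee=\frac12P$, so $v=h/2$ with $h$ primitive in $P$; put $h^2=2d$. By \cite[Proposition 8.2]{GS4} there are five orbits of nonzero classes $\alpha$. One consists of the characteristic class $E/2$, and the other four are distinguished by $q(\alpha)$. If $h\equiv E\bmod 2P$, then $d\equiv7\bmod8$. With $e,f$ a standard basis of one copy of $U(2)$, the complete list of families is therefore the following, where $s\ge1$:
$$\begin{array}{l|c|c|c|c}
h&d&L^2&\text{\cite[Theorem 7.1]{GS4}}&\text{\cite[Theorem 8.3]{GS4}}\\\hline
e+sf&2s&4s&w_1&\text{ii), v)}\\
E+e+sf&2s-1&8(2s-1)&w_2&\text{i), iii)}\\
E+2e+2sf&8s-1&8(8s-1)&w_3&\text{iv)}
\end{array}$$
This recovers the two classifications of \cite{GS4} and matches them. Case iv), listed there for $d\equiv3\bmod4$, occurs only for $d\equiv7\bmod8$. The dependence on the degree modulo $16$ for nodal K3 surfaces was found in \cite{Cat}.

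\end{document}
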